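# A short proof of the optimal Campanato embeddings of fractional Orlicz–Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberico, Cianchi, Pick and Slavíková determined the optimal Campanato target for every fractional Orlicz–Sobolev space on $\mathbb R^n$. We give an elementary proof of their theorem for all orders, dimensions and Young functions. We show that the largest possible oscillation on a ball is comparable to the dual norm of one explicit kernel. This single estimate gives the embedding, its optimality, the necessity of its hypotheses, and the criterion for vanishing Campanato spaces. No rearrangements and no fractional embedding theorems are used.

## 1. The theorem

Fix $n\ge1$, integers $0\le k\le m$, and $s=m+\sigma$ with $0<\sigma<1$. The constants in $\lesssim$ and $\approx$ depend only on $n,s,k$. We write $\langle f\rangle_B$ for the mean of $f$ over a ball $B$.

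Let $A:[0,\infty)\to[0,\infty]$ be a Young function: convex, left-continuous, non-constant on $(0,\infty)$, with $A(0)=0$. Its conjugate, its inverse and its Luxemburg norm are
$$\widetilde A(y)=\sup_{t\ge0}\,(ty-A(t)),\qquad A^{-1}(y)=\sup\{t:A(t)\le y\},$$
$$\|f\|_{L^A}=\inf\Big\{\lambda>0:\int A(|f|/\lambda)\le1\Big\}.$$

For $u\in W^{m,1}_{\rm loc}(\mathbb R^n)$, or for merely measurable $u$ if $m=0$, put
$$Du(x,y)=\frac{|\nabla^mu(x)-\nabla^mu(y)|}{|x-y|^\sigma},\qquad d\mu=\frac{dx\,dy}{|x-y|^n},\qquad [u]=\|Du\|_{L^A(\mu)}.$$
Say that $w$ *decays* if $|\{|w|>\varepsilon\}|<\infty$ for every $\varepsilon>0$. Let
$$V=\{u:\ [u]<\infty,\ \text{and }\nabla^hu\text{ decays for }k<h\le m\}.$$
In the notation of [1], this is $V^{s,A}_{d,k+1}(\mathbb R^n)$ if $k<m$, and $V^{s,A}(\mathbb R^n)$ if $k=m$.

Let $P_Bu$ be the polynomial of degree at most $k$ such that $\langle\nabla^h(u-P_Bu)\rangle_B=0$ for $0\le h\le k$. For $\varphi:(0,\infty)\to(0,\infty)$, the Campanato space $\mathcal L^{k,\varphi}$ is defined by the seminorm
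$$|u|_{\mathcal L^{k,\varphi}}=\sup_B\frac{E(u,B)}{\varphi(|B|^{1/n})},\qquad\text{where}\quad E(u,B)=|B|^{-k/n}\big\langle|u-P_Bu|\big\rangle_B .$$
We write $V\to\mathcal L^{k,\varphi}$ if $|u|_{\mathcal L^{k,\varphi}}\le C[u]$ on $V$ for some $C$. Such an embedding is *uniformly vanishing* if also
$$\lim_{\varepsilon\to0}\ \sup_{u\in V,\,[u]\le1}\ \sup_{|B|\le\varepsilon}\frac{E(u,B)}{\varphi(|B|^{1/n})}=0 .$$

Put
$$\beta=n+k+1-s\ne0,\qquad q=n/\beta,$$
and consider the hypothesis
$$k=m,\qquad\text{or}\qquad k<m,\quad \beta>0\quad\text{and}\quad\int_0\Big(\frac t{A(t)}\Big)^{q-1}dt<\infty. \tag{H}$$
Here $\int_0$ refers to convergence near zero. Under (H), define
$$\psi(r)=\begin{cases}r^\sigma A^{-1}(r^{-n})&\text{if }k=m,\\[4pt] \dfrac{r^{s-k-n}}{F^{-1}(r^{-n})}&\text{if }k<m,\end{cases}\qquad\text{where}\quad F(t)=t^q\int_0^t\frac{\widetilde A(y)}{y^{1+q}}\,dy .$$

**Theorem 1** (Alberico, Cianchi, Pick and Slavíková [1]).

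(a) *If* (H) *fails, then $V\to\mathcal L^{k,\varphi}$ holds for no $\varphi$.*

(b) *If* (H) *holds, then $|u|_{\mathcal L^{k,\psi}}\lesssim[u]$ for all $u\in V$. The target is optimal: $V\to\mathcal L^{k,\varphi}$ if and only if $\psi/\varphi$ is bounded.*

(c) *If* (H) *holds, then there is a uniformly vanishing embedding $V\to\mathcal L^{k,\varphi}$ if and only if $\psi/\varphi$ is bounded and $\psi(r)/\varphi(r)\to0$ as $r\to0$.*

This contains the most general result of [1], Theorem 5.2, together with Theorems 3.1, 4.1, 4.3 and 5.1 there. The case $k=0$, $\varphi=1$ concerns BMO and VMO. The condition printed as $\psi\le\varphi$ in [1, Theorem 5.2] must be read up to a constant, as it is in Theorems 3.1 and 4.3 there.

## 2. Previous work and what is new

Fractional Orlicz–Sobolev spaces were introduced in [12]. Optimal Campanato embeddings of integer order are due to Cianchi and Pick [10] and to Cavaliere, Cianchi, Pick and Slavíková [8]. The only earlier proof of Theorem 1 that I know is the one in [1], which is organized as follows.

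- For $k<m$, the embedding is derived from the optimal rearrangement-invariant embedding theorem for fractional Orlicz–Sobolev spaces [2, 3], followed by estimates in the associate space of its target. For $k=m$, the embedding is already proved by elementary means.
- Optimality uses three families of trial functions. Their seminorms are estimated in [2], in [4], and by a long case analysis in [1, Lemma 5.4]. The argument also uses harmonic polynomials, as in [8], and a lemma from [4] on passing to monotone profiles.
- The restriction $s<n+k+1$ and the vanishing criteria require further arguments.

The new contribution is a direct proof of the following estimate, which replaces all of these steps. Put
$$S(B)=\sup\{E(u,B):u\in V,\ [u]\le1\},\qquad K_r(z)=(r+|z|)^{-\beta}.$$

**Proposition 2.** *Whether or not* (H) *holds, every ball $B$ of radius $r$ satisfies*
$$S(B)\approx r\,\|K_r\|_{L^{\widetilde A}(\mathbb R^n)},$$
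*where both sides may be infinite. The same is true if the supremum defining $S(B)$ is restricted to $C_c^\infty(\mathbb R^n)$.*

The upper bound involves only balls concentric with $B$. One function $g\in L^A$ controls the oscillation of $\nabla^m u$ on all of them, so no global embedding is needed. The lower bound superposes dilates of a single bump function. The proof includes $n=1$, where nonzero harmonic polynomials of degree $k+1\ge2$ do not exist.

The devices used are classical. Telescoping of means goes back to Campanato [7]. Superposing bumps is the idea behind atomic decompositions [13]. We estimate the superposition by Schur's test in its Jensen form; compare [6, §4]. From [1, 8] we keep the idea of testing with a polynomial of degree $k+1$ times a profile and then using duality. The change of variables leading to $F$ is also that of [1].

### Tools

Besides Jensen's inequality, we quote only two textbook results. Write $B_t=B(0,t)$ and $\langle f\rangle_t=\langle f\rangle_{B_t}$. For scalar or vector-valued $w$, put
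$$O(w,t)=\frac1{|B_t|^2}\int_{B_t}\int_{B_t}|w(x)-w(y)|\,dx\,dy .$$

*Poincaré's inequality* [11, §5.8.1]. For $w\in W^{1,1}(B_t)$,
$$O(w,t)\lesssim t\,\langle|\nabla w|\rangle_t. \tag{1}$$

*Orlicz duality* [5, Chapter 4, §8]. For measurable $K\ge0$ on $\mathbb R^n$,
$$\|K\|_{L^{\widetilde A}}\le\sup\Big\{\int gK:\ g\ge0,\ \int A(g)\le1\Big\}\le2\|K\|_{L^{\widetilde A}}. \tag{2}$$
By monotone convergence, infinite values are allowed in (2), and it suffices to use bounded $g$ with bounded support.

We also use some immediate consequences of the definition of a Young function. One has $\|f\|_{L^A}\le1$ if and only if $\int A(|f|)\le1$. For $c\ge1$,
$$A(t/c)\le A(t)/c,\qquad A^{-1}(t)\le A^{-1}(ct)\le cA^{-1}(t). \tag{3}$$
Since $A(0)=0$, Jensen's inequality holds for measures of mass at most one.

By translation invariance, we may take $B=B_r$ when estimating $S(B)$.

## 3. The upper bound

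The decay assumption enters only through the following lemma.

**Lemma 3.** *If $w\in L^1_{\rm loc}$ decays, then for all $t>0$*
$$\langle|w|\rangle_t\lesssim\int_t^\infty O(w,\tau)\,\frac{d\tau}\tau .$$

*Proof.* Fix $L>0$ and let $M(\rho)=\langle\min(|w|,L)\rangle_\rho$. For every $\varepsilon>0$ we have $M(\rho)\le\varepsilon+L|\{|w|>\varepsilon\}|/|B_\rho|$. Hence $M(\rho)\to0$ as $\rho\to\infty$. For $2\rho\le\tau\le4\rho$,
$$|M(\rho)-M(2\rho)|\le\frac1{|B_\rho||B_{2\rho}|}\int_{B_\rho}\int_{B_{2\rho}}|w(x)-w(y)|\,dx\,dy\le8^n\,O(w,\tau).$$
Average over $\tau\in[2\rho,4\rho]$ with respect to $d\tau/\tau$, and sum over $\rho=t,2t,4t,\dots$. This gives the stated bound for $M(t)$. Now let $L\to\infty$. ∎

**Proof of the upper bound in Proposition 2.** If $\beta<0$, then $K_r(z)\to\infty$ as $|z|\to\infty$. Its norm is then infinite and there is nothing to prove. So let $\beta>0$, and let $u\in V$ with $[u]\le1$. Define
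$$g(x)=\frac1{|B_{|x|}|}\int_{|y|<|x|}Du(x,y)\,dy .$$
In this integral $|x-y|\le2|x|$, so $|B_{|x|}|^{-1}\lesssim|x-y|^{-n}$. Jensen's inequality therefore gives
$$\int A(g)\,dx\lesssim\iint A(Du)\,d\mu\le1. \tag{4}$$
By symmetry in $x$ and $y$, for every $t>0$,
$$O(\nabla^mu,t)\le\frac{2(2t)^\sigma}{|B_t|^2}\int_{B_t}\int_{|y|<|x|}Du(x,y)\,dy\,dx\lesssim t^\sigma\langle g\rangle_t . \tag{5}$$
The right side is finite by (4). In particular, $u$ is locally integrable also when $m=0$.

We claim that, for $h=m,m-1,\dots,k$ and all $t>0$,
$$O(\nabla^hu,t)\lesssim t\int g(z)\,(t+|z|)^{s-n-h-1}\,dz. \tag{6}$$
For $h=m$ this follows from (5), because $t+|z|\approx t$ on $B_t$. Suppose that (6) holds for some $h>k$. Then $\nabla^hu$ decays, so (1) and Lemma 3 give
$$\begin{aligned}O(\nabla^{h-1}u,t)\lesssim t\,\langle|\nabla^hu|\rangle_t&\lesssim t\int g(z)\int_t^\infty(\tau+|z|)^{s-n-h-1}\,d\tau\,dz\\&=\frac t{n+h-s}\int g(z)\,(t+|z|)^{s-n-h}\,dz .\end{aligned}$$
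The inner integral converges because $n+h-s\ge\beta>0$. This proves the claim.

The derivatives of $u-P_Bu$ of orders $0,\dots,k$ have mean zero on $B=B_r$. Any $w$ with mean zero on $B$ satisfies $\langle|w|\rangle_r\le O(w,r)$. Applying (1) $k$ times, and using that $\nabla^kP_Bu$ is constant, we get
$$E(u,B)\lesssim\big\langle|\nabla^k(u-P_Bu)|\big\rangle_r\le O(\nabla^ku,r). \tag{7}$$
By (6) with $h=k$, and then (2)–(4),
$$E(u,B)\lesssim r\int gK_r\lesssim r\,\|K_r\|_{L^{\widetilde A}}.\qquad∎$$

## 4. The lower bound

**Proof of the lower bound in Proposition 2.** Fix $\xi\in C_c^\infty(\mathbb R^n)$ with $\xi(x)=x_1^{k+1}$ on $B_1$. Let $g\ge0$ be any bounded function with bounded support and $\int A(g)\le1$. Write $t_z=r+|z|$, and define
$$u(x)=\int g(z)\,t_z^{\,s-n}\,\xi(x/t_z)\,dz .$$
On the support of $g$, the number $t_z$ stays in a compact subset of $(0,\infty)$. Hence $u\in C_c^\infty(\mathbb R^n)$.

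*The oscillation of $u$.* Since $t_z\ge r$,
$$u(x)=x_1^{k+1}\int gK_r\qquad\text{for }x\in B_r .$$
The function $x_1^{k+1}$ has positive distance in $L^1(B_1)$ from the finite-dimensional space of polynomials of degree at most $k$. By scaling,
$$E(u,B_r)\gtrsim r\int gK_r . \tag{8}$$

*The seminorm of $u$.* Differentiating under the integral sign gives
$$Du(x,y)\le\int H(x,y,z)\,g(z)\,dz,\qquad H(x,y,z)=t_z^{-n}\,(D\xi)(x/t_z,\,y/t_z).$$
We show that both marginals of $H$ are bounded. Since $\nabla^m\xi$ is bounded and Lipschitz,
$$D\xi(x,y)\lesssim\theta(|x-y|),\qquad\text{where}\quad\theta(\tau)=\min(\tau^{1-\sigma},\tau^{-\sigma}),\quad\int_0^\infty\theta(\tau)\,\frac{d\tau}\tau<\infty .$$
Polar coordinates in $z$, together with $|z|\le t_z$, give
$$\int H\,dz\lesssim\int_r^\infty\theta\Big(\frac{|x-y|}t\Big)\frac{dt}t\lesssim1 .$$
The measure $\mu$ is homogeneous of degree $n$, and $D\xi(x,y)=0$ unless $x$ or $y$ lies in $\operatorname{supp}\xi$. Therefore
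$$\iint H\,d\mu=\iint D\xi\,d\mu\lesssim|\operatorname{supp}\xi|\int_0^\infty\theta(\tau)\,\frac{d\tau}\tau\lesssim1 .$$
Let $C=C(n,s,k)$ bound both marginals. Jensen's inequality for the measure $C^{-1}H\,dz$, followed by Tonelli's theorem, yields
$$\iint A(Du/C)\,d\mu\le\int A(g(z))\Big(\frac1C\iint H\,d\mu\Big)dz\le1 .$$
Thus $[u]\le C$. Testing $S(B_r)$ with $u/C$ and using (8), we obtain
$$S(B_r)\gtrsim r\int gK_r . \tag{9}$$
Take the supremum over $g$ and apply (2). ∎

## 5. Proof of Theorem 1

It remains to express Proposition 2 in terms of $\psi$. We show that, for every ball $B$,
$$S(B)\approx\psi(|B|^{1/n})\ \text{ if (H) holds},\qquad S(B)=\infty\ \text{ if (H) fails}. \tag{10}$$
By (3), it makes no difference whether $\psi$ is evaluated at $|B|^{1/n}$ or at the radius $r$.

**Case $k=m$.** The function $g$ of Section 3 satisfies $A(\langle g\rangle_r)\lesssim r^{-n}$, by Jensen's inequality and (4). So (5) and (7) give $S(B)\lesssim r^\sigma A^{-1}(r^{-n})$. The reverse bound is (9) with $g=A^{-1}(1/|B|)\chi_B$, since $1+n-\beta=\sigma$.

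**Case $k<m$, $\beta<0$.** Here (H) fails, and $\|K_r\|_{L^{\widetilde A}}=\infty$ as already noted.

**Case $k<m$, $\beta>0$.** Here $\beta<n$, so $q>1$. We have $K_r(z)\approx(r^n+|B_{|z|}|)^{-1/q}$. The map $z\mapsto r^n+|B_{|z|}|$ carries Lebesgue measure on $\mathbb R^n$ to Lebesgue measure on $(r^n,\infty)$. Hence
$$S(B)\approx r\,\|\rho^{-1/q}\|_{L^{\widetilde A}(r^n,\infty)} .$$
For $\lambda>0$, the substitution $y=\rho^{-1/q}/\lambda$ gives
$$\int_{r^n}^\infty\widetilde A\big(\rho^{-1/q}/\lambda\big)\,d\rho=q\,r^nF(r^{-\beta}/\lambda).$$
If $\int_0\widetilde A(y)y^{-1-q}\,dy=\infty$, this is infinite for every $\lambda$, and so $S(B)=\infty$. Otherwise $F(t)=\int_0^1\widetilde A(t\tau)\tau^{-1-q}\,d\tau$ is a Young function, and
$$S(B)\approx\frac{r^{1-\beta}}{F^{-1}\big(1/(qr^n)\big)}\approx\psi(r).$$

To finish this case we need the known equivalence [9, Lemma 2.3]
$$\int_0\frac{\widetilde A(y)}{y^{1+q}}\,dy<\infty\iff\int_0\Big(\frac t{A(t)}\Big)^{q-1}dt<\infty. \tag{11}$$
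For completeness, here is a proof. The function $a(t)=A(t)/t$ is non-decreasing. Let $b(y)$ be the length of the interval $\{t>0:a(t)<y\}$. From $\widetilde A(y)=\sup_{t>0}t\,(y-a(t))_+$ we get
$$\widetilde A(y)\le y\,b(y)\le\widetilde A(2y).$$
So the left condition in (11) says that $\int_0b(y)y^{-q}\,dy<\infty$. Choose $\delta>0$ with $b(\delta)<\infty$. By Tonelli's theorem,
$$(q-1)\int_0^\delta b(y)\,y^{-q}\,dy=\int_0^\infty\big(a(t)^{1-q}-\delta^{1-q}\big)_+\,dt .$$
The last integrand is non-increasing and vanishes for $t>b(\delta)$. Its integral is therefore finite exactly when $\int_0a(t)^{1-q}\,dt<\infty$. This proves (11), and with it (10).

**Conclusion.** Interchanging two suprema gives, for every $\varphi$ and every $0<\varepsilon\le\infty$,
$$\sup_{u\in V,\,[u]\le1}\ \sup_{|B|\le\varepsilon}\frac{E(u,B)}{\varphi(|B|^{1/n})}=\sup_{|B|\le\varepsilon}\frac{S(B)}{\varphi(|B|^{1/n})}.$$
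By (10), this quantity is infinite if (H) fails. If (H) holds, it is comparable to
$$\sup_{r>0,\ r^n\le\varepsilon}\frac{\psi(r)}{\varphi(r)}.$$
For $\varepsilon=\infty$, the quantity is the best constant in the embedding $V\to\mathcal L^{k,\varphi}$, which proves (a) and (b). Letting $\varepsilon\to0$ proves (c). ∎
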